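\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\def\ain{\subseteq^*}
\def\cl{\overline}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\Ns{{\mathcal S}}
\def\T{{\mathcal T}}
\def\Z{{\mathcal Z}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\LL{{\mathbb L}}
\def\GG{{\mathbf G}}
\def\rst{{\upharpoonright}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\title{The structure of large sequential groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that it is consistent, relative to a supercompact
cardinal, that every sequential topological group is of one of two
kinds. Either it is Fr\'echet and its separable subgroups are
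metrizable, or it has an open $\sigma$-countably compact subgroup and
the traces of its countably compact subsets on any countable set are
countably generated. This extends the Hru\v s\'ak--Shibakov dichotomy
from countable groups to groups of any size. The restriction of the
statement to separable groups is equiconsistent with a weakly compact
cardinal.

We also construct, in ZFC, a separable $\sigma$-compact sequential group
that is neither metrizable nor determined by countably many countably
compact subspaces. Thus the more obvious extension of the dichotomy is
false.
\end{abstract}

\section{Introduction}
A first countable topological group is metrizable, and much of the work
on convergence in groups asks what remains of this theorem when the
topology is only assumed to be determined by convergent sequences. For
countable groups the answer is now known. Hru\v s\'ak and
Ramos-Garc\'\i a \cite{HRG} solved Malykhin's problem by building a model
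in which all separable Fr\'echet groups are metrizable. Shibakov
\cite{S1} adapted their method to Nyikos's question on sequential order.
Finally, Hru\v s\'ak and Shibakov \cite{HS1} proved, from their Invariant
Ideal Axiom, that every countable sequential group is metrizable or
$k_\omega$.

The uncountable case does not simply reduce to the countable one. In
\cite{S2} Shibakov used $\diamondsuit$ to build a sequential non
Fr\'echet group whose behavior is visible neither in its countable
sequential subgroups nor in its quotients of countable pseudocharacter.
Other differences between countable and uncountable groups appear in
\cite{S3} and \cite{HS1}, and \cite{HS2} applies the Invariant Ideal
Axiom to groups that are not countable and sequential. Dichotomies for
uncountable groups have been obtained under additional countability
assumptions. For instance, a sequential group of countable
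cs$^*$-character is metrizable or has an open $k_\omega$ subgroup
\cite{BZ}.

It is pointed out in \cite{HS1} that the known ZFC examples of sequential
non Fr\'echet groups are all $c_\omega$, that is, determined by countably
many countably compact subspaces. One might therefore expect that,
consistently, each sequential non Fr\'echet group has an open $c_\omega$
subgroup. We show that this is false, and that a slightly weaker property
gives a dichotomy for all sequential groups. Call a group $G$ {\it almost
$c_\omega$} if
\begin{itemize}
\item[(B1)] $G$ has an open subgroup that is the union of countably many
countably compact subspaces, and
\item[(B2)] for every countable $X\subseteq G$ there are countably compact
$K_n\subseteq G$, $n\in\omega$, such that for each countably compact
$K\subseteq G$ the set $K\cap X$ is contained in some $K_n$.
\end{itemize}
A countable sequential group is almost $c_\omega$ exactly when it is
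$k_\omega$.

\begin{theorem}\label{main}
If the existence of a supercompact cardinal is consistent, then so is the
following statement.
\begin{itemize}
\item[$(*)$] Every sequential group is either almost $c_\omega$, or
Fr\'echet with all separable subgroups metrizable.
\end{itemize}
\end{theorem}

\begin{theorem}\label{strength}
The statement ``every separable sequential group is metrizable or almost
$c_\omega$'' is equiconsistent with the existence of a weakly compact
cardinal. The statement $(*)$ implies that $\square(\kappa)$ fails for
every regular $\kappa>\omega_1$.
\end{theorem}

\begin{theorem}\label{zfc}
There is, in ZFC, a separable $\sigma$-compact sequential boolean group
that is not Fr\'echet and has no open $c_\omega$ subgroup.
\end{theorem}

Nothing is assumed in Theorem~\ref{main} about the size, the
pseudocharacter, or the algebra of the group. Among the consequences of
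$(*)$ are the normality of all separable sequential groups, and the
extension to all sequential groups of a theorem that \cite{S2} proves for
$k_\omega$ groups (Corollary~\ref{conseq}).

The proof of Theorem~\ref{main} has two parts. Property (B2) is obtained
by the method of \cite{BH}, \cite{HRG}, and \cite{HS1}, applied to a new
ideal that can handle sequences whose limits lie outside the countable
subgroup under consideration. Property (B1) is vacuous for countable
groups and needs a different idea. We force, using models as side
conditions in the manner of Todor\v cevi\'c \cite{T1}, a group version of
the classical set showing that the square of the fan with $\omega_1$
spines has uncountable tightness (see \cite{GT}). The two parts can be
carried out in one model because (B2) is just what is needed to make the
second forcing preserve the work of the first.

\section{Definitions and terminology}
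All groups are Hausdorff. We write $C\ain D$ if $C\setminus D$ is finite.
A space is {\it sequential\/} if its sequentially closed subsets are
closed, and {\it Fr\'echet\/} if each point in the closure of a set is the
limit of a sequence from that set. Sequential spaces have countable
tightness. A space is $k_\omega$ (respectively $c_\omega$) if it has
countably many compact (countably compact) subspaces such that a set is
closed whenever its trace on each of them is relatively closed. We use the
known fact that a countable Fr\'echet $k_\omega$ group is discrete (see
\cite{S2}).

Let $G$ be a topological group. A {\it null sequence\/} is a one-to-one
sequence $c:\omega\to G$ converging to $1$. We sometimes identify it with
its range. The set of all null sequences is denoted by $\Ns$.

Call $B\subseteq G$ {\it bounded\/} if every sequence in $B$ has a
subsequence that converges in $G$. Bounded sets are closed under subsets,
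finite unions, products, and inverses, and every unbounded set has a
countable unbounded subset. A countable union of bounded sets is {\it
$\sigma$-bounded}. If $G$ is sequential, a set is closed and discrete if
and only if it has finite intersection with each bounded set, and it is
countably compact if and only if it is closed and bounded.

A {\it base\/} for $X\subseteq G$ is an increasing sequence of bounded
subsets of $X$ such that each bounded subset of $X$ is contained in one of
them. Call $G$ {\it $\omega$-hemibounded\/} if each countable subset of
$G$ has a base. A set is {\it precompact\/} if it is covered by finitely
many left translates of any given neighborhood of $1$.

\begin{lemma}\label{hemi}
Let $G$ be a sequential group.
\begin{itemize}
\item[(a)] If $G$ is $\omega$-hemibounded, then its precompact subsets are
bounded and its bounded subsets have countably compact closures.
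\item[(b)] $G$ is almost $c_\omega$ if and only if it is
$\omega$-hemibounded and has an open $\sigma$-bounded subgroup.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose $D=\{x_n:n\in\omega\}$ is infinite, closed discrete, and
precompact. Let $\langle B_n\rangle$ be a base for $D^{-1}D$ with
$1\in B_0$, and put $A=\bigcup_n(x_n^{-1}D\setminus B_n)$. Each bounded
set has finite intersection with $A$, so $A$ is closed. Given a
neighborhood $U$ of $1$, some left translate of $U$ contains infinitely
many points of $D$. Hence $x_n^{-1}D\cap U^{-1}U$ is infinite for some
$n$, and $U^{-1}U$ meets $A$. So $1\in\cl A\setminus A$, a contradiction.
The second claim follows, since bounded sets are precompact and so are
their closures.

(b) Sufficiency follows from (a). Conversely, let $K_n$ be as in (B2), and
increasing. A bounded subset of $X$ that lies in no $K_n$ contains a
convergent sequence that lies in no $K_n$, which (B2) forbids. So
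$\langle K_n\cap X\rangle$ is a base for $X$.
\end{proof}

\section{Test spaces and ideals}\label{ideals}
The sequential fan $S(\omega)$ and van Douwen's space $D_\omega$ will
enter in the following weak forms. A {\it fan\/} is a sequence
$\langle c_j:j\in\omega\rangle$ of null sequences such that no selection
$\langle c_j(k_j):j\in\omega\rangle$ converges to $1$. A {\it van Douwen
family\/} is a countable family of countably infinite closed discrete
subsets of $G$ such that each neighborhood of $1$ almost contains one of
them.

Every sequential non Fr\'echet group contains a fan (Nyikos \cite{N1}).
Indeed, there are a set $Y$ and points $x_{j,k}\in Y$ such that
$x_{j,k}\to x_j\notin Y$ as $k\to\infty$ and $x_j\to x$, while no sequence
from $Y$ converges to $x$. We may take $x_{j,k}$ one-to-one in $k$. Put
$c_j(k)=x_j^{-1}x_{j,k}$.

The next definitions are one-sided versions of those in \cite{HS1}. Let
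$H$ be a countable subgroup of a topological group $G$. A proper ideal
$\I$ on $H$ that contains the finite sets is {\it suitable\/} if it is
\begin{itemize}
\item {\it invariant\/}: $xN\in\I$ for all $x\in H$ and $N\in\I$;
\item {\it weakly closed\/}: $\{x\in H:xC\ain N\}\in\I$ for all $N\in\I$
and all null sequences $C\subseteq H$;
\item {\it tame\/}: if $Y\notin\I$ and all fibers of $f:Y\to\omega$ are in
$\I$, then there is a countable $\Z\subseteq[\omega]^\omega$ such that
$f^{-1}(Z)\notin\I$ whenever $Z$ has infinite intersection with each
member of $\Z$.
\end{itemize}
An ideal generated by closed subsets of $H$ is weakly closed. A suitable
ideal is {\it critical\/} if both of the following fail.
\begin{itemize}
\item[(1)] There is a countable subfamily of $\I$ such that each null
sequence in $H$ has infinite intersection with one of its members.
\item[(2)] There are $Y_n\subseteq H$, $Y_n\notin\I$, such that for each
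neighborhood $U$ of $1$ there is an $n$ with $Y_n\setminus U\in\I$.
\end{itemize}

\begin{lemma}\label{capture}
If a suitable ideal $\I$ satisfies {\rm(1)}, then there is an increasing
sequence of sets $N_n\in\I$ such that each bounded subset of $H$ is
contained in some $N_n$.
\end{lemma}
\begin{proof}
Choose increasing $N_n\in\I$ with $1\in N_0$ so that each member of the
family in (1), and each $xN_m$ with $x\in H$, is contained in some $N_n$.
If the conclusion fails, there are $a_i\in H\setminus N_i$ that converge
in $G$. For each $i$ pick $i'>i$ with $a_{i'}\notin a_iN_i$. Then
$a_i^{-1}a_{i'}\to1$ and $a_i^{-1}a_{i'}\notin N_i$, contradicting (1).
\end{proof}

The following is a variant of a lemma from \cite{S1}.

\begin{lemma}\label{tails}
Let $G$ be a sequential group, $Y_n\subseteq G$, and
$x\in\bigcap_m\cl{\bigcup_{n\geq m}Y_n}$. There is a countable
$\Z\subseteq[\omega]^\omega$ such that $x\in\cl{\bigcup_{n\in Z}Y_n}$
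whenever $Z$ has infinite intersection with each member of $\Z$.
\end{lemma}
\begin{proof}
Let $R$ be the set of limits of sequences $x_i\in\cl{Y_{n_i}}$ with $n_i$
strictly increasing. Suppose a closed neighborhood $U$ of $x$ misses $R$.
Then each $\bigcup_{n\geq m}\cl{Y_n}\cap U$ is sequentially closed, hence
closed, and so contains $x$. Thus $x\in\cl{Y_n}$ for infinitely many $n$,
and $x\in R$, which is absurd. So $x$ is in the closure of $R$, hence of a
countable $R_0\subseteq R$. Let $\Z$ contain one witnessing set
$\{n_i:i\in\omega\}$ for each point of $R_0$.
\end{proof}

\begin{proposition}\label{local}
Let $G$ be a sequential group with no critical ideal on any countable
subgroup. If $G$ is Fr\'echet, its separable subgroups are metrizable.
Otherwise $G$ is $\omega$-hemibounded.
\end{proposition}
\begin{proof}
The Fr\'echet case is argued as in \cite{HS1}. It is enough to show that a
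nondiscrete countable subgroup $H$ is first countable. The ideal of
nowhere dense subsets of $H$ is suitable. For tameness, apply
Lemma~\ref{tails} to the fibers of $f$ and to each point in the interior
of the closure of $Y$ in $H$. Given nowhere dense sets $N_n$, take a null
sequence $x_n\neq1$ in $H$ and sequences converging to $x_n$ from
$H\setminus(N_0\cup\dots\cup N_n\cup\{1\})$. A null sequence in their
union has finite intersection with each $N_n$. So (1) fails and (2) holds.
If $W_n$ is the interior of the closure of $Y_n$ in $H$, then each closed
neighborhood of $1$ contains some $W_n$. Hence the sets $W_n^{-1}W_n$ form
a base of neighborhoods of $1$.

Now let $G$ be non Fr\'echet, and let $H$ be a countable subgroup
containing a fan $\langle c_j\rangle$. It suffices to show that $H$ has a
base. Closures below are taken in $H$. Fix a nonprincipal ultrafilter $u$
on $\omega$, and for $Y\subseteq H$ put
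$$
\partial_jY=\{x\in H:\{k:xc_j(k)\in Y\}\in u\}.
$$
For a word $w=j_1\dots j_r$ in $\omega$ let
$\partial_w=\partial_{j_1}\circ\dots\circ\partial_{j_r}$. Each
$\partial_w$ commutes with finite unions, complements, and left
translations. If $N$ is closed, then $\partial_wN\subseteq N$, so
$\partial_wN=\varnothing$ implies $\partial_{vwv'}N=\varnothing$ for all
words $v,v'$. Therefore
$$
\I=\{Y\subseteq H:\partial_w\cl Y=\varnothing\text{ for some }w\}
$$
is a proper invariant ideal. It contains the finite sets and is generated
by closed sets.

{\it $\I$ is tame.} Let $Y\notin\I$ and let $f:Y\to\omega$ have fibers
$F_n\in\I$. Put $P_m=\cl{\bigcup_{n\geq m}F_n}\notin\I$ and
$P=\bigcap_mP_m$. If $P\notin\I$, apply Lemma~\ref{tails} to each point of
$P$. Otherwise $\partial_vP=\varnothing$ for some $v$. Given $w$ and $m$,
we have $\partial_v\partial_wP_m\neq\varnothing$, so there is an
$x\in\partial_wP_m\setminus P$. Choose $m'>m$ with $x\notin P_{m'}$. Then
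$x\notin\partial_wP_{m'}$, so $x\in\partial_w\cl{F_n}$ for some $n$ with
$m\leq n<m'$. Thus each $Z_w=\{n:\partial_w\cl{F_n}\neq\varnothing\}$ is
infinite, and $f^{-1}(Z)\notin\I$ whenever $Z$ meets every $Z_w$.

{\it $\I$ does not satisfy {\rm(2)}.} Suppose the sets $Y_n$ witness (2),
and list all sets $\partial_v\cl{Y_n}$ as $Q_i$, $i\in\omega$. Each closed
neighborhood $U$ of $1$ in $H$ contains some $Q_i$. Indeed, if
$\partial_v\cl{Y_n\setminus U}=\varnothing$, then
$\partial_v\cl{Y_n}\subseteq\partial_vU\subseteq U$. Since $Y_n\notin\I$,
we can pick $x_{i,j}\in\partial_jQ_i$ for all $i,j$. Choose $k_j$ so that
$x_{i,j}c_j(k_j)\in Q_i$ for all $i\leq j$. If $Q_i\subseteq U$, then
$x_{i,j}\in U$, and so $c_j(k_j)\in U^{-1}U$ for all $j\geq i$. Hence
$c_j(k_j)\to1$, contrary to the definition of a fan.

So $\I$ satisfies (1). Take $N_n$ as in Lemma~\ref{capture}, closed and
containing $1$. In particular, $H$ is unbounded.

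{\it There is no van Douwen family in $H$.} Suppose the sets
$D_n=\{d_{n,i}:i\in\omega\}$, enumerated without repetitions, form one.
Given $n$, choose $w=j_1\dots j_r$ with $\partial_wN_n=\varnothing$. For
each $i$ there are $k_1,\dots,k_r\geq i$ such that
$e_{n,i}=c_{j_1}(k_1)\cdots c_{j_r}(k_r)$ satisfies
$d_{n,i}e_{n,i}\notin N_n$. Since $e_{n,i}\to1$ as $i\to\infty$, the set
$D_n'=\{d_{n,i}e_{n,i}:i\in\omega\}$ is closed and discrete in $G$. A
bounded set meets only finitely many $D'_n$, so $A=\bigcup_nD'_n$ is
closed in $G$, and $1\notin A$. But $D_n\ain U$ implies that $D_n'$ meets
$UU$, so $1$ is in the closure of $A$, a contradiction.

Finally, let $\I'$ be the ideal of bounded subsets of $H$. It is proper
and invariant. It is weakly closed: if $x_nC\ain B\in\I'$ for all $n$,
there are $y_n\in C$ with $y_n\to1$ and $x_ny_n\in B$, so
$\langle x_n\rangle$ has a convergent subsequence. It is tame: a set
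$Y\notin\I'$ contains an infinite closed discrete set $D$, and
$\Z=\{f(D)\}$ works. If $\I'$ satisfied (2), then infinite closed discrete
subsets of the sets $Y_n$ would form a van Douwen family. So $\I'$
satisfies (1), and Lemma~\ref{capture} gives a base for $H$.
\end{proof}

\section{Wide families}
Call $\T\subseteq\Ns$ {\it wide\/} if there is a countable
$\T_0\subseteq\T$ such that for every bounded $B$ and every $j\in\omega$
some $c\in\T_0$ satisfies $c(0),\dots,c(j)\notin B$. Say that $\Ns$ is
{\it thin\/} if it is the union of countably many families none of which
is wide.

\begin{lemma}\label{thin}
If a sequential group $G$ has no open $\sigma$-bounded subgroup, then
$\Ns$ is not thin.
\end{lemma}
\begin{proof}
Let $\Ns=\bigcup_n\Ns_n$. Each $\sigma$-bounded subgroup $L$ fails to be
open, so some null sequence is disjoint from $L$. Countably many
$\sigma$-bounded subgroups generate a $\sigma$-bounded subgroup. Hence
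there is one $n$ such that each $\sigma$-bounded subgroup is disjoint from
some member of $\Ns_n$.

Take countable elementary submodels $M_0\in M_1\in\dots$ of a large
$H(\theta)$ with $G,\langle\Ns_m:m\in\omega\rangle\in M_0$. Let $L_i$ be
the union of the bounded sets that belong to $M_i$. It is a
$\sigma$-bounded subgroup containing $G\cap M_i$, and $L_i\in M_{i+1}$.
Choose $c_i\in\Ns_n\cap M_{i+1}$ disjoint from $L_i$. If each bounded set
meets only finitely many $c_i$, then $\Ns_n$ is wide and we are done.

Otherwise there are $i_0<i_1<\dots$ and points $x_l\in c_{i_l}$ that form
a convergent sequence. Put $d(l)=x_{2l}^{-1}x_{2l+1}$ and
$M'_l=M_{i_{2l+1}}$. Then $d(l)\in M'_{l+1}$. Since $x_{2l}\in M'_l$ and
$x_{2l+1}\notin L_{i_{2l+1}}$, the point $d(l)$ belongs to no bounded set
from $M'_l$. Thus $d$ is a null sequence, say $d\in\Ns_m$. We claim that
$\Ns_m$ is wide.

Fix $j$. Put $T_{j+1}=\{c\rst(j+1):c\in\Ns_m\}$, and for $l\leq j$ let
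$$
T_l=\{t\in G^l:\{x:t^\frown x\in T_{l+1}\}\text{ is unbounded}\}.
$$
By downward induction $d\rst l\in T_l$, because the set
$\{x:(d\rst l)^\frown x\in T_{l+1}\}$ is in $M'_l$ and contains $d(l)$. So
$\varnothing\in T_0$. Hence there is a countable tree with top level
contained in $T_{j+1}$ in which each lower node has an unbounded set of
successors. Every bounded set is avoided by a branch of this tree. As $j$
was arbitrary, $\Ns_m$ is wide.
\end{proof}

Say that a topological group $G$ {\it has an obstruction\/} if either
\begin{itemize}
\item[(O1)] some countable subgroup of $G$ carries a critical ideal, or
\item[(O2)] $G$ is $\omega$-hemibounded and $\Ns$ is not thin.
\end{itemize}
Proposition~\ref{local} and Lemmas~\ref{hemi} and~\ref{thin} give the
following.

\begin{proposition}\label{obstruction}
A sequential group without an obstruction is either almost $c_\omega$, or
Fr\'echet with all separable subgroups metrizable.
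\end{proposition}

\section{Forcing}
We use \cite{A} as a reference on proper forcing. A {\it test\/} on a
countably infinite set $S$ is a family $\K$ of one of two kinds:
\begin{itemize}
\item[(I)] all $U\subseteq S$ such that $S\setminus U$ is infinite;
\item[(II)] all $U\subseteq S$ that contain no member of a given family
$\E$ of nonempty finite subsets of $S$.
\end{itemize}
Tests are reinterpreted in generic extensions. A set $Z\subseteq S$ {\it
escapes $\K$ over $N$} if $Z\not\ain U$ for all $U\in\K\cap N$. For a test
of kind (I) and an elementary submodel $N$, this says that $Z$ has
infinite intersection with each infinite subset of $S$ in $N$.

Let $\Gamma$ be the class of posets $\PP$ with the following property. For
all large regular $\chi$, all countable $N\prec H(\chi)$ containing $\PP$,
all tests $\K\in N$, all $Z$ escaping $\K$ over $N$, and all
$p\in\PP\cap N$, there is an $(N,\PP)$-generic $q\leq p$ forcing that $Z$
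escapes $\K$ over $N[\dot\GG]$. Such posets are proper. As with
properness, it is enough to check this for one $\chi>2^{|\PP|}$ and club
many $N$. We shall use the following immediate consequence.
\begin{itemize}
\item[$(\dagger)$] Let $\Z$ be a family of subsets of $S$ that contains a
set escaping $\K$ over any given countable set. Then each $\PP\in\Gamma$
forces that no member of $\K$ almost contains all members of $\Z$.
\end{itemize}
For tests of kind (I) the next lemma is essentially due to Dow \cite{D}.

\begin{lemma}\label{iteration}
A countable support iteration of posets from $\Gamma$ is in $\Gamma$.
\end{lemma}
\begin{proof}
Fix $N$, $\K$, and $Z$. We add one clause to the usual proof that
properness is preserved, and show the following by induction on
$\beta\in N$. Let $\alpha\in N\cap\beta$, and let $q\in\PP_\alpha$ be
$N$-generic. Suppose $q$ forces that $Z$ escapes $\K$ over
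$N[\dot\GG_\alpha]$, that $\dot p\in\PP_\beta\cap N$, and that
$\dot p\rst\alpha\in\dot\GG_\alpha$. Then there is an $N$-generic
$q'\in\PP_\beta$ with $q'\rst\alpha=q$ forcing that
$\dot p\in\dot\GG_\beta$ and that $Z$ escapes $\K$ over
$N[\dot\GG_\beta]$.

The successor step is the definition of $\Gamma$. For limit $\beta$ take
$\alpha=\alpha_0<\alpha_1<\dots$ cofinal in $N\cap\beta$. List the dense
open subsets of $\PP_\beta$ in $N$ as $\D_n$. List as $(\dot U_n,F_n)$ all
pairs in which $\dot U_n\in N$ is a $\PP_\beta$-name for a member of $\K$
and $F_n\subseteq S$ is finite. We build $q_n\in\PP_{\alpha_n}$ and
$\dot p_n$ satisfying the hypothesis above, starting with $q$ and
$\dot p$.

Work in $V[\GG_{\alpha_n}]$, where $q_n\in\GG_{\alpha_n}$. Let $U$ be the
set of points that $p_n$ forces into $\dot U_n$ in the quotient
$\PP_\beta/\GG_{\alpha_n}$. Then $U\in\K\cap N[\GG_{\alpha_n}]$, so there
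is a $z\in Z\setminus(F_n\cup U)$. By elementarity and the genericity of
$q_n$, some $p_{n+1}\leq p_n$ in $\D_n\cap N$ with
$p_{n+1}\rst\alpha_n\in\GG_{\alpha_n}$ forces $z\notin\dot U_n$. Obtain
$q_{n+1}$ from the induction hypothesis applied to $q_n$ and
$\dot p_{n+1}\rst\alpha_{n+1}$. As usual, $q'=\bigcup_nq_n$ forces every
$\dot p_n$ into $\dot\GG_\beta$, so it is as required.
\end{proof}

Let $G$ be a topological group in $V$, and let $W$ be a generic extension
of $V$. An {\it enlargement\/} of $G$ in $W$ is a sequential group
$G'\in W$ that contains $G$ as an abstract subgroup and has the following
properties, in which $X\in V$ is any countable subset of $G$.
\begin{itemize}
\item[(E1)] Each null sequence of $G$ that lies in $V$ is null in $G'$.
\item[(E2)] For each neighborhood $U\in V$ of $1$ in $G$ there is a
neighborhood $U'$ of $1$ in $G'$ with $U'\cap X\subseteq U$.
\item[(E3)] If $\langle B_n\rangle$ is a base for $X$ in $V$, then each
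subset of $X$ that is bounded in $G'$ is contained in some $B_n$.
\end{itemize}
Say that a poset $\RR\in\Gamma$ {\it destroys\/} $G$ if $G$ has no
enlargement in any extension by $\RR*\dot\PP$, where $\dot\PP$ is forced
to be in $\Gamma$.

The proof of the next lemma follows \cite{BH}, \cite{HRG}, and \cite{HS1}.
We include it because our ideals are invariant only on one side, and
because we must exclude sequences with limits outside $H$.

\begin{lemma}\label{laver}
If $G$ satisfies {\rm(O1)}, then some poset in $\Gamma$ destroys $G$.
\end{lemma}
\begin{proof}
Let $\I$ be a critical ideal on $H$. Let $\LL$ consist of the trees
$T\subseteq(H\setminus\{1\})^{<\omega}$ with a stem $s$ such that
$\{a\in H:t^\frown a\notin T\}\in\I$ for each $t\in T$ extending $s$,
ordered by inclusion. Finitely many conditions with the same stem have a
common extension with that stem, so $\LL$ is $\sigma$-centered. Let
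$A\subseteq H\setminus\{1\}$ be the range of the generic branch.

A node $t$ {\it favors\/} $\varphi$ if no condition with stem $t$ forces
$\neg\varphi$. In that case each condition containing $t$ at or above its
stem has an extension forcing $\varphi$. If $t$ does not favor $\varphi$,
then $\{a:t^\frown a\text{ favors }\varphi\}\in\I$.

Let $\dot y$ name an element of a countable ground model set. Let $Y_t$ be
the set of $a$ such that $t^\frown a$ favors some value of $\dot y$, and
let $f_t(a)$ be one such value. We need the usual rank argument.
\begin{itemize}
\item[(R)] If the stem $s$ of $T$ favors no value of $\dot y$, then for
some $t\in T$ extending $s$ we have $Y_t\notin\I$ and all fibers of $f_t$
are in $\I$.
\end{itemize}
Otherwise $Y_t\in\I$ for each $t\in T$ extending $s$ that favors no value.
Then $T$ can be pruned to a condition in which no node extending $s$
favors a value. But the stem of an extension deciding $\dot y$ does favor
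one.

{\it $\LL$ is in $\Gamma$.} Let $Z$ escape $\K$ over $N$, let
$\dot U\in N$ name a member of $\K$, and let $T$ have stem $s$. We show
that $T$ does not force $Z\ain\dot U$ with a given finite error. Suppose
first that $\K$ is of kind (II). Put
$$
P_s(\dot U)=\{z:\text{some condition with stem $s$ forces }z\in\dot U\}.
$$
This set is in $\K\cap N$, so infinitely many points of $Z$ lie outside
it, and $T$ forces none of them into $\dot U$.

Suppose $\K$ is of kind (I), with $S=\omega$, and let $k\in\omega$. Let
$\dot y_l$ name the least element of $\omega\setminus\dot U$ above $l$. If
$s$ favors a value of $\dot y_l$ for each $l>k$, then
$\{m:s\text{ favors }m\notin\dot U\}$ is an infinite set in $N$, so it
contains some $m\in Z$ above $k$. Otherwise apply (R) to some $\dot y_l$
with $l>k$, choosing the functions $f_t$ in $N$. By tameness and
elementarity $f_t^{-1}(Z)\notin\I$, so $f_t(a)\in Z$ for some $a$ with
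$t^\frown a\in T$. In both cases an extension of $T$ forces some $m\in Z$
above $k$ out of $\dot U$.

\medskip
\noindent{\bf Claim 1.} {\it In $V[A]$, if $U_n\subseteq H$ and
$U_nU_n\cap A=\varnothing$ for all $n\in\omega$, then some null sequence
$C\subseteq H$ from $V$ is almost contained in no $U_n$.}

Let $\dot U_n$ be names for such sets. For each $s$, $n$, and
$x\in P_s(\dot U_n)$ choose a condition $T_{s,n,x}$ with stem $s$ forcing
$x\in\dot U_n$, and put $N_{s,n,x}=\{a:s^\frown a\notin T_{s,n,x}\}$.
Since (1) fails, some null sequence $C\subseteq H$ has finite intersection
with each $x^{-1}N_{s,n,x}$, and with each $P_s(\dot U_n)$ that belongs to
$\I$.

Suppose $T$, with stem $s$, forces $C\setminus F\subseteq\dot U_n$ for a
finite $F$. Then $C\ain P_s(\dot U_n)$, so $P_s(\dot U_n)\notin\I$. Let
$x\in P_s(\dot U_n)$. For almost all $c\in C\setminus F$ we have
$s^\frown(xc)\in T_{s,n,x}$. For these $c$ the node $s^\frown(xc)$ is not
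in $T$, since otherwise a common extension would force $x,c\in\dot U_n$
and $xc\in\dot A$. Thus $xC\ain\{a:s^\frown a\notin T\}\in\I$. As $\I$ is
weakly closed, $P_s(\dot U_n)\in\I$, a contradiction.

\medskip
For a symmetric neighborhood $U\in V$ of $1$ put
$Z_U=\{\{a,b\}\in[A]^2:a^{-1}b\notin U\}$.

\medskip
\noindent{\bf Claim 2.} {\it In $V[A]$, for any infinite sets
$W_n\subseteq[A]^2$, $n\in\omega$, there is a $U$ such that each
$W_n\cap Z_U$ is infinite.}

Enumerate $[H]^2$, and let $\dot y_{n,l}$ name the first element of
$\dot W_n$ with index above $l$. For $b\in H$ let $Y_{t,b,n,l}$ be the set
of $a$ such that $t^\frown a$ favors $\dot y_{n,l}=\{b,a\}$. Since (2)
fails, there is a symmetric $U$ such that
$b^{-1}Y_{t,b,n,l}\setminus U\notin\I$ whenever $Y_{t,b,n,l}\notin\I$.

Fix $T$ and $n$. A node can favor only pairs contained in its range. So
for all large $l$ the stem of $T$ favors no value of $\dot y_{n,l}$. Take
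$t$ as in (R). Only finitely many pairs lie in the range of $t$, and the
fibers of $f_t$ are in $\I$, so $Y_{t,b,n,l}\notin\I$ for some $b$ in the
range of $t$. Pick $a\in Y_{t,b,n,l}$ with $t^\frown a\in T$ and
$b^{-1}a\notin U$. Then an extension of $T$ forces $\dot y_{n,l}\in Z_U$.
This proves the claim.

\medskip
Suppose $G'$ is an enlargement of $G$ in an extension of $V[A]$ by a poset
from $\Gamma$. If a one-to-one sequence $\langle y_i\rangle$ in $A$
converges in $G'$, then $y_{2i}^{-1}y_{2i+1}\to1$. By (E2) the set
$\{\{y_{2i},y_{2i+1}\}:i\in\omega\}$ has finite intersection with each
$Z_U$. This contradicts Claim~2 and $(\dagger)$ for the test of kind (I)
on $[A]^2$. Hence $A$ is closed in $G'$, and $U'U'\cap A=\varnothing$ for
some neighborhood $U'$ of $1$ in $G'$. By (E1) the set $U'\cap H$ almost
contains every null sequence in $H$ from $V$. This contradicts Claim~1 and
$(\dagger)$ for the test of kind (II) given by
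$\E=\{\{x,y\}\subseteq H:xy\in A\}$.
\end{proof}

We turn to the second obstruction. Until the end of the section $G$ is a
topological group that satisfies (O2) and whose underlying set is an
ordinal. Put $\theta=(2^{|G|^\omega})^+$.

A {\it point\/} is a pair $x=(N_x,c_x)$, where $N_x\prec H(\theta)$ is
countable, $G\in N_x$, and $c_x$ is a null sequence such that each
subfamily of $\Ns$ in $N_x$ that contains $c_x$ is wide. Since $\Ns$ is
not thin, every such model is the first coordinate of a point. A family of
the form $\{c:c(i)\in B\}$ with $B$ bounded is not wide, so
\begin{equation}\label{generic}
c_x(i)\notin B\quad\text{for all $i\in\omega$ and all bounded }B\in N_x.
\tag{G}
\end{equation}
Write $x<y$ if $x\in N_y$. A {\it frame\/} is a pair $\sigma=(X,e)$, where
$X$ is a finite chain of points and $e$ assigns a {\it color\/}
$e(x,y)\in\omega$ to each pair $x<y$ from $X$. The {\it value\/} of this
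pair is
$$
a(x,y)=c_x(e(x,y))\cdot c_y(e(x,y)).
$$
For frames $\sigma,\rho$, a bounded set $B$, and $k\in\omega$, write
$\sigma\leq_{B,k}\rho$ if $\sigma$ contains $\rho$, with the same colors,
and
\begin{itemize}
\item[(i)] $c_x(0),\dots,c_x(k)\notin B$ for each point $x$ of $\sigma$
that is not in $\rho$;
\item[(ii)] $a(x,y)\notin B$ for each pair $x<y$ of $\sigma$ that is not a
pair of $\rho$;
\item[(iii)] $e(x,y)\geq k$ whenever $x<y$, $y$ is in $\rho$, and $x$ is
not.
\end{itemize}
This relation is transitive, and it gets stronger as $B$ and $k$ grow. Let
$\QQ$ consist of the triples $p=(\sigma_p,B_p,k_p)$ with $\sigma_p$ a
frame, $B_p$ a bounded set, and $k_p\in\omega$. Put $q\leq p$ if
$\sigma_q\leq_{B_p,k_p}\sigma_p$, $B_q\supseteq B_p$, and $k_q\geq k_p$.
By \eqref{generic}, if $p\in N_x$, then adding $x$ to the top of
$\sigma_p$, with any colors, gives an extension of $p$.

\begin{lemma}\label{amalgam}
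Let $r\in\QQ$, let $x$ be a point of $\sigma_r$, and let $\rho$ be the part
of $\sigma_r$ strictly below $x$. There is a bounded set $B$ such that
each $p\in\QQ\cap N_x$ with $\sigma_p\leq_{B,k_r}\rho$ is compatible with
$r$.
\end{lemma}
\begin{proof}
Call the points $y\geq x$ of $\sigma_r$ {\it upper}. Let $B$ be the union
of $B_r$ and the sets $B_r\cdot c_y(k_r)^{-1}$ for upper $y$. Given $p$,
the points of $\sigma_p$ lie below all upper points. Form the union
$\sigma$ of the two frames, giving color $k_r$ to each pair that has no
color yet.

Each such pair is of the form $z<y$, with $z$ in $\sigma_p$ but not in
$\rho$, and $y$ upper. Since $c_z(k_r)\notin B$, its value is not in
$B_r$. Together with $\sigma_p\leq_{B,k_r}\rho$ this gives
$\sigma\leq_{B_r,k_r}\sigma_r$.

For an upper $y$ and any $z<y$, the bounded sets $B_p$ and
$c_z(i)^{-1}B_p$ are in $N_y$. So \eqref{generic} gives (i) and (ii) for
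$\sigma\leq_{B_p,k_p}\sigma_p$, while (iii) is vacuous. Thus
$(\sigma,B_p\cup B_r,\max\{k_p,k_r\})$ extends both $p$ and $r$.
\end{proof}

Call $\D\subseteq\QQ$ {\it rich over\/} a frame $\rho$ if there is a
countable $\D^0\subseteq\D$ such that for all bounded $B$ and all $k$ some
$p\in\D^0$ satisfies $\sigma_p\leq_{B,k}\rho$. The pairs $(B,k)$ are
directed, so if a finite union is rich over $\rho$, then so is one of its
terms.

\begin{lemma}\label{rich}
Every dense $\D\subseteq\QQ$ is rich over every frame $\rho$.
\end{lemma}
\begin{proof}
Take a countable $M\prec H(\chi)$, with $\chi$ large, containing $G$,
$\QQ$, $\D$, and $\rho$. Take a point $x_1$ with
$N_{x_1}=M\cap H(\theta)$, and let $\rho^+$ be $\rho$ with $x_1$ added on
top. We show that $\D^0=\D\cap M$ works.

Given $B$ and $k$, choose $r\in\D$ extending $(\rho^+,B,k)$. Let $\rho'$
be the part of $\sigma_r$ below $x_1$, and let $x_1<\dots<x_n$ be the
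remaining points. Then $\rho'\in M$ and $\rho'\leq_{B,k}\rho$. It is
enough to show that $\D$ is rich over $\rho'$. For then a countable
witness exists in $M$, and it contains a $p\in\D\cap M$ with
$\sigma_p\leq_{B,k}\rho'\leq_{B,k}\rho$.

Consider the conditions in $\D$ whose frame consists of $\rho'$ followed
by $n$ points $y_1<\dots<y_n$, colored in the same way as $\sigma_r$. Let
$T_n$ be the set of tuples $(c_{y_1},\dots,c_{y_n})$ arising from them.
For $i<n$ put
$$
T_i=\{t\in\Ns^i:\{c:t^\frown c\in T_{i+1}\}\text{ is wide}\}.
$$
All these sets are in $N_{x_1}$. By downward induction
$(c_{x_1},\dots,c_{x_i})\in T_i$, because the family
$\{c:(c_{x_1},\dots,c_{x_i},c)\in T_{i+1}\}$ is in $N_{x_{i+1}}$ and
contains $c_{x_{i+1}}$. So $\varnothing\in T_0$. Hence there is a
countable tree with top level contained in $T_n$ in which each lower node
has a wide set of successors. For each branch fix a condition in $\D$ that
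gives rise to it.

Let $B'$ and $k'$ be given, and let $j$ exceed $k'$ and all the colors of
$\sigma_r$. Choose a branch $(d_1,\dots,d_n)$ one step at a time so that
$d_i(0),\dots,d_i(j)$ avoid $B'$ and each set $c(l)^{-1}B'$, where
$l\leq j$ and $c$ is a sequence occurring in $\rho'$ or one of
$d_1,\dots,d_{i-1}$. The condition $p$ fixed for this branch satisfies
$\sigma_p\leq_{B',k'}\rho'$, clause (iii) being vacuous.
\end{proof}

\begin{lemma}\label{side}
$\QQ$ is in $\Gamma$ and destroys $G$.
\end{lemma}
\begin{proof}
Let $M\prec H(\chi)$ be countable with $G,\QQ\in M$, and let
$p\in\QQ\cap M$. Obtain $q\leq p$ by adding a point $x$ with
$N_x=M\cap H(\theta)$ on top. Fix $r\leq q$. Let $\rho\in M$ and $B$ be as
in Lemma~\ref{amalgam}. If $\D\in M$ is rich over $\rho$, then a countable
witness lies in $M$, so $r$ is compatible with a member of $\D\cap M$. By
Lemma~\ref{rich}, $q$ is $(M,\QQ)$-generic.

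Let $Z$ escape $\K\in M$ over $M$, let $\dot U\in M$ name a member of
$\K$, and let $F$ be finite. We show that $r$ does not force
$Z\setminus F\subseteq\dot U$. Put
$\D_z=\{p':p'\Vdash z\notin\dot U\}$.

Suppose $\K$ is of kind (II), and let $P$ be the set of $z$ for which
$\D_z$ is not rich over $\rho$. For $E\in\E$ the set
$\bigcup_{z\in E}\D_z$ is dense, hence rich over $\rho$, so
$E\not\subseteq P$. Thus $P\in\K\cap M$. Pick $z\in Z\setminus(F\cup P)$.
Then $r$ is compatible with a member of $\D_z$.

Suppose $\K$ is of kind (I), with $S=\omega$. Each set
$\bigcup_{z>l}\D_z$ is dense, so it has a countable subset $\D_l^0$
witnessing richness over $\rho$. Let $H$ be the countable subgroup
generated by the terms of all sequences that occur in
$\bigcup_l\D^0_l$. Since $G$ is $\omega$-hemibounded, $H$ has a base
$\langle B_l\rangle$. Choose $p_l\in\D^0_l$ with
$\sigma_{p_l}\leq_{B_l,l}\rho$, and $z_l>l$ with $p_l\in\D_{z_l}$. All
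these choices can be made in $M$. For all large $l$ we have
$B\cap H\subseteq B_l$ and $k_r\leq l$, so
$\sigma_{p_l}\leq_{B,k_r}\rho$ and $p_l$ is compatible with $r$. The set
$\{z_l:l\in\omega\}$ is infinite and belongs to $M$, so
$z_l\in Z\setminus F$ for some such $l$. This proves that $\QQ\in\Gamma$.

The union of the frames in a generic filter is a colored chain $Y$ of
points. It is well ordered, and it is uncountable because its models cover
$\omega_1$. Any condition can be extended by enlarging $B_p$ and $k_p$, so
(ii) and (iii) give:
\begin{itemize}
\item[(a)] each bounded set from $V$ contains the values of only finitely
many pairs from $Y$;
\item[(b)] for all $y\in Y$ and $k\in\omega$, only finitely many $x<y$ in
$Y$ have $e(x,y)<k$.
\end{itemize}
Suppose $G'$ is an enlargement of $G$ in a further extension by a poset
from $\Gamma$. Let $A$ be the set of all values other than $1$. By
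properness, each countable subset of $A$ is covered by a countable
$X\subseteq G$ from $V$. If this subset is bounded in $G'$, then it is
finite by (E3) and (a). So $A$ is closed in $G'$, and
$U'U'\cap A=\varnothing$ for some neighborhood $U'$ of $1$ in $G'$.

By (E1) there are $k$ and an uncountable $Y'\subseteq Y$ such that
$c_x(i)\in U'$ for all $x\in Y'$ and $i\geq k$. Take $y\in Y'$ with
infinitely many predecessors in $Y'$. By (b), all but finitely many of
these predecessors $x$ satisfy $a(x,y)\in U'U'$, and hence $a(x,y)=1$.
This contradicts (a).
\end{proof}

Write $\beth_\omega(\mu)$ for the supremum of $\mu,2^\mu,2^{2^\mu},\dots$
Lemmas~\ref{laver} and~\ref{side}, with the posets used in their proofs,
give the following.

\begin{proposition}\label{destroy}
Let $G$ be a topological group whose underlying set is an ordinal at most
$\mu$, where $\mu$ is an infinite cardinal. If $G$ has an obstruction,
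then a poset in $\Gamma$ of rank below $\beth_\omega(\mu)$ destroys $G$.
\end{proposition}

\section{The model}
\begin{proposition}\label{model}
If $\kappa$ is weakly compact, there is a generic extension in which no
separable sequential group has an obstruction. If $\kappa$ is
supercompact, there is one in which no sequential group has an
obstruction.
\end{proposition}
\begin{proof}
Fix $f:\kappa\to\kappa$ with $f(\alpha)\geq\beth_\omega(|\alpha|)$ for all
$\alpha$. In the supercompact case use a Laver function \cite{L} to
arrange that for each $\lambda$ there is an elementary $j:V\to M_1$ with
critical point $\kappa$, $j(f)(\kappa)>\lambda$, and $M_1$ closed under
$|V_\lambda|$-sequences.

Let $\PP$ be the countable support iteration of length $\kappa$ that at
stage $\alpha$ forces with the lottery sum \cite{Ham} of all posets in
$\Gamma$ of rank below $f(\alpha)$. That is, the generic filter picks one
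of these posets and is generic for it. A lottery sum of posets from
$\Gamma$ is in $\Gamma$. So by Lemma~\ref{iteration}, $\PP$ and its tails
are in $\Gamma$ in the respective models. Also $\PP\subseteq V_\kappa$ is
$\kappa$-cc. Let $\GG$ be $\PP$-generic, and suppose that a sequential
group $G\in V[\GG]$ has an obstruction. We may assume that its underlying
set is an ordinal.

If $\kappa$ is supercompact, put $M_0=V$ and choose $j:M_0\to M_1$ as
above, for a $\lambda$ that exceeds $\kappa$ and the value of
$\beth_\omega(|G|)$ in $V[\GG]$. Then $G$ has the same obstruction in
$M_1[\GG]$, and $j\rst G\in M_1$.

If $\kappa$ is weakly compact and $G$ is separable, then
$|G|\leq\mathfrak c\leq\kappa$ in $V[\GG]$, so we may assume
$G\subseteq\kappa$. Take $\lambda$ such that $V_\lambda$ satisfies a large
enough fragment of ZFC. Let $M_0$ be the transitive collapse of an
elementary submodel of $V_\lambda$ of size $\kappa$ that is closed under
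${<}\kappa$-sequences, includes $V_\kappa$, and contains $\kappa$, $f$,
$\PP$, and names for $G$ and, in case (O1), for its critical ideal. By
\cite{Hau} there is an elementary $j:M_0\to M_1$ with critical point
$\kappa$, where $M_1$ is transitive and $M_0\in M_1$.

In this second case, every countable sequence from $G$ belongs to
$M_0[\GG]$. By elementarity, $G$ carries in $M_0[\GG]$ a sequential group
topology with the same convergent sequences, and the same traces of
neighborhoods on countable sets, as the true one. In $M_1[\GG]$ give $G$
the group topology that this one generates. The models $M_1[\GG]$ and
$V[\GG]$ then agree on whether a set is bounded, a family is wide, or an
ideal is critical, and on $\omega$-hemiboundedness. If $\Ns$ were thin in
$M_1[\GG]$, it would be thin in $V[\GG]$. So again $G$ has an obstruction
in $M_1[\GG]$, and $j\rst G$ is the identity.

In both cases Proposition~\ref{destroy}, applied in $M_1[\GG]$, gives a
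poset $\RR\in\Gamma$ of rank below $j(f)(\kappa)$ that destroys $G$. The
iteration $j(\PP)$ begins with $\PP$, and $\RR$ is one of the options at
stage $\kappa$. Extend $\GG$ to a $j(\PP)$-generic filter $\GG'$ that
picks $\RR$. Then $M_1[\GG']$ is an extension of $M_1[\GG]$ by $\RR$
followed by a poset from $\Gamma$. Since $j$ fixes the conditions of
$\PP$, it lifts to $j:M_0[\GG]\to M_1[\GG']$.

Identify $G$ with its pointwise image under $j$. The group $j(G)$ is
sequential in $M_1[\GG']$. Countable subsets of $G$, null sequences, and
bases for countable sets that lie in $M_1[\GG]$ all belong to $M_0[\GG]$,
and $j$ acts on them pointwise. So (E1) and (E3) hold for $j(G)$ by
elementarity. For (E2), shrink $U$ to a neighborhood $U_0\in M_0[\GG]$ and
take $U'=j(U_0)$. Thus $j(G)$ is an enlargement of $G$, contrary to the
choice of $\RR$.
\end{proof}

Propositions~\ref{obstruction} and~\ref{model} prove Theorem~\ref{main}
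and the consistency half of Theorem~\ref{strength}. Part (c) below is
proved in \cite{S2}, in ZFC, for $k_\omega$ groups $G$.

\begin{corollary}\label{conseq}
Assume $(*)$, and let $G$ be a sequential group.
\begin{itemize}
\item[(a)] If $G$ is separable or not Fr\'echet, then $G$ is normal.
\item[(b)] If $G$ is not Fr\'echet, its precompact subsets have countably
compact closures.
\item[(c)] If $H$ is a sequential subgroup of $G$ and $\cl H$ is not
Fr\'echet, then $H$ is closed.
\end{itemize}
\end{corollary}
\begin{proof}
(a) We may assume that $G$ is almost $c_\omega$. Since $G$ is the
topological sum of the cosets of an open subgroup, we may also assume that
$G=\bigcup_nK_n$ with each $K_n$ countably compact. Let $E$ and $F$ be
disjoint closed sets. The set $(E\cap K_n)^{-1}F$ is sequentially closed,
hence closed, and does not contain $1$. So $E\cap K_n$ has an open
neighborhood whose closure misses $F$. The same holds with $E$ and $F$
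exchanged, and the usual proof that regular Lindel\"of spaces are normal
applies.

(b) This is Lemma~\ref{hemi}.

(c) Suppose $H$ is not closed. A sequence in $H$ that converges to a point
outside $H$ is precompact and unbounded in $H$. By Lemma~\ref{hemi}, $H$
is not almost $c_\omega$. So the countable subgroups of $H$ are
metrizable, and then so are their closures in $G$. By countable tightness
$\cl H$ is Fr\'echet.
\end{proof}

\section{Example}
One construction proves Theorem~\ref{zfc} and the rest of
Theorem~\ref{strength}. As in the co-countable groups of \cite{S2}, each
neighborhood of $0$ will contain a subgroup of countable index. Here this
allows us to add uncountably many convergent sequences with no appeal to
$\diamondsuit$.

Let $\Lambda$ be an uncountable set. Let $\J$ be an ideal on $\Lambda$,
not necessarily proper, that contains the finite sets and satisfies
\begin{itemize}
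\item[(J1)] for each countable $a\subseteq\Lambda$, the ideal
$\J\cap{\mathcal P}(a)$ has a countable cofinal subfamily;
\item[(J2)] each uncountable family of pairwise disjoint finite subsets of
$\Lambda$ has an infinite subfamily whose union is in $\J$.
\end{itemize}

\begin{example}\label{ex}
A sequential non Fr\'echet boolean group $G(\J)$, which is separable if
$|\Lambda|\leq\mathfrak c$.
\end{example}

If $|\Lambda|\leq\mathfrak c$, fix an almost disjoint family
$\{A_\alpha:\alpha\in\Lambda\}$ of infinite subsets of $\omega$. Let $G$
be the boolean group with basis $u_{n,k}$, $v_{n,\alpha}$, $w_\alpha$,
where $n,k\in\omega$ and $\alpha\in\Lambda$. If $|\Lambda|>\mathfrak c$,
omit the elements $u_{n,k}$ throughout. Define the following {\it blocks}.
\begin{itemize}
\item $R_n=\{0\}\cup\{u_{n,k}:k\in\omega\}\cup
\{v_{n,\alpha}:\alpha\in\Lambda\}$. The points $u_{n,k}$ are isolated. A
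basic neighborhood of $v_{n,\alpha}$ consists of this point and almost all
$u_{n,k}$ with $k\in A_\alpha$. The point $0$ is the point at infinity of
the one point compactification.
\item $S_\alpha=\{0,w_\alpha\}\cup\{v_{n,\alpha}:n\in\omega\}$, where
$v_{n,\alpha}\to w_\alpha$ and all other points are isolated.
\item $T_J=\{0\}\cup\{w_\alpha:\alpha\in J\}$ for $J\in\J$, the one point
compactification of a discrete set, with $0$ at infinity.
\end{itemize}
Each block is compact and sequentially compact.

For a countable $a\subseteq\Lambda$ let $G_a$ be spanned by all $u_{n,k}$
and by $v_{n,\alpha}$, $w_\alpha$ with $\alpha\in a$. Let
$\pi_a:G\to G_a$ be the projection that sends the other basis elements to
$0$. For a block $B$ give $\pi_a(B)=B\cap G_a$ the quotient topology. For
$R_n$ this is the space defined in the same way from
$\{A_\alpha:\alpha\in a\}$. For the other blocks it is $S_\alpha$,
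$\{0\}$, or $T_{J\cap a}$. These are countable compact Hausdorff spaces,
and any two of them meet in a common closed subspace. By (J1) they
determine a $k_\omega$ topology on their union $X_a$.

Give $G_a$ the topology of the free boolean topological group over $X_a$
with $0$ as the base point. It is a Hausdorff $k_\omega$ group topology,
determined by the finite sums of the sets $\pi_a(B)$, and each countably
compact subset of $G_a$ lies in one such sum (see \cite{MMO} and
\cite{Si}). Being countable, $G_a$ is sequential.

Let $G(\J)$ be $G$ with the coarsest topology that makes every $\pi_a$
continuous. It is a Hausdorff group, and the inclusion of each block is
continuous. If $|\Lambda|\leq\mathfrak c$, the points $u_{n,k}$ span a
dense subgroup. Let $W\subseteq G$ be sequentially open.

\medskip
\noindent{\bf Claim 3.} {\it For each $g\in W$ there is a countable $a$
with $g+\ker\pi_a\subseteq W$.}

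Otherwise we can recursively choose $h_\xi$, $\xi<\omega_1$, with
$g+h_\xi\notin W$, where each $h_\xi$ is a sum of elements $v_{n,\alpha}$
and $w_\alpha$, and different $h_\xi$ involve disjoint sets of indices
$\alpha$. Uncountably many $h_\xi$ have the same number of summands from
each $R_n$, and the same number of summands $w_\alpha$. By (J2),
infinitely many of these involve only indices from a single $J\in\J$. They
form a finite sum of sequences, each converging to $0$ in some $R_n$ or in
$T_J$. So $g$ is the limit of a sequence of points $g+h_\xi$, a
contradiction.

\medskip
\noindent{\bf Claim 4.} {\it If $\pi_a^{-1}(W\cap G_a)\subseteq W$, then
$W\cap G_a$ is open in $G_a$.}

Let $g_i\to g\in W\cap G_a$ in the topology of $G_a$. The points $g_i$ lie
in a finite sum of blocks, so a subsequence converges in $G$ to some $g'$.
Since $\pi_a(g_i)=g_i$, we get $\pi_a(g')=g$. Hence $g'\in W$, and
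$g_i\in W$ for infinitely many $i$. So $W\cap G_a$ is sequentially open in
$G_a$, which proves the claim.

\medskip
Suppose $0\in W$. Each $G_a$ is countable, so by applying Claim~3
countably many times we find a countable $a$ with
$g+\ker\pi_a\subseteq W$ for all $g\in W\cap G_a$. By Claim~4,
$\pi_a^{-1}(W\cap G_a)$ is an open neighborhood of $0$ inside $W$. By
translation every sequentially open set is open, so $G(\J)$ is sequential.

Claim~4 also shows that each $\pi_a$ is a quotient homomorphism, hence an
open map. For $a\neq\varnothing$ the group $G_a$ is countable, nondiscrete,
and $k_\omega$, so it is not Fr\'echet. Open maps preserve the Fr\'echet
property, so $G(\J)$ is not Fr\'echet either.

Let $K\subseteq G(\J)$ be countably compact. For each countable $a$ the
set $K\cap G_a\subseteq\pi_a(K)$ lies in a finite sum of blocks, and a
basis element in such a sum belongs to one of those blocks. Therefore
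\begin{itemize}
\item[(K1)] $K\cap S_\alpha$ is infinite for only finitely many $\alpha$;
\item[(K2)] each countable subset of $\{\alpha:w_\alpha\in K\}$ is in
$\J$.
\end{itemize}
Note also that an open subgroup of $G(\J)$ contains some $\ker\pi_a$, and
so contains $S_\alpha$ for all but countably many $\alpha$.

\begin{proof}[Proof of Theorem~\ref{zfc}]
Let $\Lambda=\omega_1$ and $\J={\mathcal P}(\omega_1)$. The group $G(\J)$
is separable, sequential, and not Fr\'echet. It is generated by the
compact sets $R_n$ and $T_{\omega_1}$, so it is $\sigma$-compact. Let $L$
be an open subgroup, and let $K_m\subseteq L$, $m\in\omega$, be countably
compact. By (K1) some $S_\alpha\subseteq L$ has finite intersection with
every $K_m$. The set $\{v_{n,\alpha}:n\in\omega\}$ then has a closed trace
on each $K_m$ but is not closed in $L$. So $L$ is not $c_\omega$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{strength}]
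Let $\kappa>\omega_1$ be regular, and assume $\square(\kappa)$. By results
of Todor\v cevi\'c (see \cite{T2} and \cite{T3}) there is a function
$\rho_2:[\kappa]^2\to\omega$ such that
\begin{itemize}
\item $\sup_{\alpha<\beta}|\rho_2(\alpha,\beta)-\rho_2(\alpha,\delta)|
<\infty$ for all $\beta<\delta<\kappa$, and
\item $\rho_2$ is unbounded on $[Y]^2$ for every $Y\subseteq\kappa$ of
size $\kappa$.
\end{itemize}
Let $\J$ be generated by the sets
$F_n(\delta)=\{\alpha<\delta:\rho_2(\alpha,\delta)\leq n\}$. By the first
property, a subset of $\delta$ is in $\J$ if and only if it is contained
in some $F_n(\delta)$. Every subset of $\kappa$ of size at most $\omega_1$
is contained in some $\delta=\bigcup_nF_n(\delta)$, so (J1) and (J2) hold.

Suppose $G(\J)$ satisfies (B1). Then for some countably compact $K$ the
set $Y=\{\alpha:w_\alpha\in K\}$ has size $\kappa$. By (K2), for each
$\delta$ there is an $n$ with $Y\cap\delta\subseteq F_n(\delta)$, since
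otherwise a countable subset of $Y\cap\delta$ would lie outside $\J$. The
same $n$ works for $\kappa$ many $\delta\in Y$, contradicting the second
property. So $G(\J)$ is a sequential group that is neither Fr\'echet nor
almost $c_\omega$, and $(*)$ fails.

Now suppose that every separable sequential group is metrizable or almost
$c_\omega$. Then each countable Fr\'echet group is metrizable, and so CH
fails (see \cite{N2}). If $\square(\omega_2)$ held, the group just
constructed for $\kappa=\omega_2\leq\mathfrak c$ would be a separable
counterexample. So $\square(\omega_2)$ fails, and this implies that
$\omega_2$ is weakly compact in $L$ \cite{T2}.
\end{proof}

Theorem~\ref{strength} determines the strength of the dichotomy for
separable groups. For arbitrary groups a gap remains between the upper and
the lower bound.

\begin{question}
What is the consistency strength of $(*)$?
\end{question}

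The product of two $k_\omega$ sequential groups is sequential. The group
in Theorem~\ref{zfc} shows that this fact alone cannot settle the product
problem for non Fr\'echet groups, even under $(*)$.

\begin{question}
Is it consistent that the product of any two sequential non Fr\'echet
groups is sequential?
\end{question}

\end{document}
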